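\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Equivariant cohomology and the intersection form of Hamiltonian $S^1$-manifolds of dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lindsay proved that the intersection form of a closed symplectic $8$-manifold with $b_2=1$ is positive definite if the manifold carries a non-trivial Hamiltonian $S^1$-action. We give a short proof, in which the analysis of reduced spaces is replaced by one application of the Gysin sequence, and the classification of monotone symplectic $4$-manifolds by an inequality of Taubes. We also show that the application to complete intersections requires no Seiberg-Witten theory.
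\end{abstract}

\section{Introduction}

A Hamiltonian $S^1$-action often forces a closed symplectic manifold to share the topological properties of a K\"ahler manifold. This is seen in the work of Karshon in dimension $4$ \cite{Ka}, and of Tolman in dimension $6$ when $b_2=1$ \cite{T}. In any dimension, Jones and Rawnsley \cite{JR} showed that if the fixed points are isolated, then the signature is the alternating sum of the even Betti numbers. Their formula was extended to other fixed point sets by Farber \cite[Theorem 7.10]{F}, Lindsay \cite{L1,L2}, and Li and Ren \cite{LR}. The subject of this paper is a result in dimension $8$ which needs no hypothesis on the fixed point set. All actions are assumed to be non-trivial.

\textbf{Circle actions on complete intersections of dimension $8$.} Write $X_4(d_1,\ldots,d_r)$ for a smooth complete intersection of complex dimension $4$ and multidegree $(d_1,\ldots,d_r)$. Motivated by results of Benoist on automorphism groups \cite{B}, and of Dessai and Wiemeler on smooth actions \cite{DW}, Lindsay proved the following.

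\begin{theorem}[{\cite[Theorem 1.2]{L2}}] \label{ci}
Let $(M,\omega)$ be a closed symplectic $8$-manifold which is diffeomorphic to a complete intersection. If $(M,\omega)$ carries a symplectic $S^1$-action, then $M$ is diffeomorphic to $X_4(1)$, $X_4(2)$ or $X_4(2,2)$.
\end{theorem}

It is a consequence of the main theorem of the same paper.

\begin{theorem}[{\cite[Theorem 3.6]{L2}}] \label{main}
Let $(M,\omega)$ be a closed symplectic $8$-manifold with $b_2(M)=1$. If $(M,\omega)$ carries a Hamiltonian $S^1$-action, then the intersection form on $H^4(M,\mathbb{R})$ is positive definite.
\end{theorem}

A count of Betti numbers and signatures reduces Theorem \ref{main} to showing that $b_2^+(N)=1$ for each $4$-dimensional fixed component $N$. The difficulty lies in the components which are not extrema of the Hamiltonian. The proof in \cite{L2}, which is the only earlier one that we know, handles them in three stages.
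\begin{enumerate}
\item The fixed point set and the critical values are constrained using an index bound of Tolman, a monotonicity theorem of Ono and the weight sum formula.
\item The reduced symplectic class is followed from each extremum to $N$. This uses the Duistermaat-Heckman theorem, the cohomology of weighted projective spaces, and a refinement of the real blow-up of Guillemin and Sternberg \cite{GS}, developed in an appendix.
\item $N$ is identified with a del Pezzo surface by the theorem of Ohta and Ono \cite{OO}.
\end{enumerate}

In Section \ref{proof} we replace the first two stages by one observation, Lemma \ref{key}: an equivariant class of degree $2$ which vanishes at the minimum restricts on $N$ to a multiple of the Euler class of the negative normal bundle. We apply this to the symplectic class and to the first Chern class, and read off $c_1(N)$. No reduced space appears, and we do not need to know that $M$ is monotone. In place of the third stage we use only Taubes' inequality for the canonical class (Theorem \ref{taubes}), which involves neither holomorphic curves nor a classification.

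\textbf{Avoiding Seiberg-Witten theory.} Section \ref{soft} is a supplement, and is not needed for the proof of Theorem \ref{main}. It shows that Taubes' inequality can also be dropped when $b_3(M)=0$. In particular Theorem \ref{ci} has a proof without gauge theory.

\textbf{Attribution.} The count in Lemma \ref{count} is a special case of \cite[Proposition 3.2]{L2}, which builds on \cite{JR}. The division into three cases, and the Betti number arguments in the two easy ones, also come from \cite{L2}. We prove all of these again. Divisibility by the Euler class of a negative normal bundle is a standard tool going back to Atiyah, Bott and Kirwan. Our use of it follows Tolman \cite{T} and Li and Tolman \cite[Proposition 2.6]{LT}. What is new here is the resulting treatment of the non-extremal components, together with Section \ref{soft}.

\section{Preliminaries} \label{prel}

Cohomology has real coefficients. Symplectic manifolds are oriented by their symplectic forms, and $\omega_F$ denotes the restriction of $\omega$ to a submanifold $F$.

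\subsection{Hamiltonian $S^1$-actions}

Let $S^1=\mathbb{R}/\mathbb{Z}$ act on a closed connected symplectic manifold $(M,\omega)$, with generating vector field $X$ and Hamiltonian $H$, so that $\omega(X,\cdot)=-dH$. Fix an invariant compatible almost complex structure. We use the following standard facts, see \cite[Chapter 5]{MS}.

The function $H$ is Morse-Bott. Its critical submanifolds are the \textbf{fixed components}, which are symplectic. The normal bundle of a fixed component $F$ splits according to the \textbf{weights} of the action, and the Hessian of $H$ is negative definite on the summands of negative weight and positive definite on the others. So $F$ has index $2\lambda_F$, where $\lambda_F$ is the number of negative weights. Exactly one fixed component is a local minimum, and exactly one is a local maximum. Each component $Q$ of the fixed set of a finite subgroup $\mathbb{Z}_k\subset S^1$ is a closed invariant symplectic submanifold, with Hamiltonian $H|_Q$.

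The two sums below run over the fixed components. The signature $\sigma$ is $1$ for a point, and $0$ in dimensions not divisible by $4$.

\begin{theorem}[\cite{Ki}] \label{betti}
For all $i$, we have $b_i(M)=\sum_F b_{i-2\lambda_F}(F)$.
\end{theorem}

\begin{theorem}[{\cite[Section 5.8]{HBJ}}] \label{sig}
We have $\sigma(M)=\sum_F(-1)^{\lambda_F}\sigma(F)$.
\end{theorem}

\subsection{Equivariant cohomology}

Write $H^*_{S^1}(\mathrm{pt})=\mathbb{R}[u]$, where $u$ is the Euler class of the representation of weight $1$. For a fixed component $F$ we have $H^*_{S^1}(F)=H^*(F)[u]$. A complex line bundle $L\to F$ of weight $w$ has equivariant Euler class $c_1(L)+wu$. The equivariantly closed form $\omega-Hu$ defines a class $\tilde\omega\in H^2_{S^1}(M)$ such that
\begin{equation} \label{omega}
\tilde\omega|_F=[\omega_F]-H(F)\,u
\end{equation}
for each fixed component $F$; see \cite{AB} or \cite[Lemma 2.7]{LT}.

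\subsection{Symplectic $4$-manifolds}

A closed symplectic $4$-manifold satisfies $b_2^+\geq 1$, since its symplectic class has positive square. The following theorem is proved using the Seiberg-Witten equations.

\begin{theorem}[{\cite[Theorem 2]{Ta}}] \label{taubes}
If $(N,\omega)$ is a closed connected symplectic $4$-manifold with $b_2^+(N)\geq 2$, then $\int_N c_1(N)\,[\omega]\leq 0$.
\end{theorem}

\subsection{Complete intersections}

By the Lefschetz hyperplane theorem, a complete intersection of complex dimension $4$ has $b_1=b_3=0$ and $b_2=1$. The next result, due to Libgober and Wood, is used only to pass from Theorem \ref{main} to Theorem \ref{ci}.

\begin{theorem}[{\cite[Corollary 6.1]{LW}}] \label{lw}
A smooth complete intersection of complex dimension $4$ with positive definite intersection form is diffeomorphic to $X_4(1)$, $X_4(2)$ or $X_4(2,2)$.
\end{theorem}

\section{Proof of Theorems \ref{ci} and \ref{main}} \label{proof}

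Let $(M,\omega)$ be as in Theorem \ref{main}. Then $M$ is connected, and $b_6(M)=1$ by Poincar\'e duality. After dividing $S^1$ by a finite subgroup, we may assume that the action is effective. We first express $b_4^-(M)$ in terms of the $4$-dimensional fixed components, and then show that each of them contributes zero.

\begin{lemma} \label{count}
We have
$$b_4^-(M)=\sum_N(-1)^{\lambda_N}\bigl(1-b_2^+(N)\bigr),$$
where $N$ runs over the $4$-dimensional fixed components.
\end{lemma}

\begin{proof}
Put $\delta(Y)=\sum_j(-1)^jb_{2j}(Y)-\sigma(Y)$. Theorems \ref{betti} and \ref{sig} give $\delta(M)=\sum_F(-1)^{\lambda_F}\delta(F)$. On the left, $\delta(M)=b_4(M)-\sigma(M)=2b_4^-(M)$. On the right, $\delta(F)=0$ if $F$ is a point, and also, by Poincar\'e duality, if $\dim F$ is $2$ or $6$. If $\dim F=4$, then $\delta(F)=2-b_2(F)-\sigma(F)=2-2b_2^+(F)$.
\end{proof}

\subsection{Non-extremal fixed components of dimension $4$} \label{interior}

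Suppose that $N$ is a $4$-dimensional fixed component with $\lambda_N=1$. In Theorem \ref{betti}, $N$ accounts for all of $b_2(M)$ and $b_6(M)$. Any other fixed component $F$ contributes to $b_{2j}(M)$ for every $j$ with $\lambda_F\leq j\leq\lambda_F+\frac12\dim F$, so $F$ must be a point with $\lambda_F$ even. Hence the minimum is a point $p$, the maximum is a point $q$, and any further fixed component is a point of index $4$.

Add a constant to $H$ so that
$$H(p)=-a,\qquad H(N)=0,\qquad H(q)=b,$$
where $a,b>0$. The normal bundle of $N$ is a sum of line bundles $L_-\oplus L_+$, of weights $-k<0$ and $l>0$. Since the action is effective, $k$ and $l$ are coprime. Put $x=c_1(L_-)$ and $y=c_1(L_+)$. Reversing the action replaces $H$ by $-H$, and exchanges $(p,a,k,x)$ with $(q,b,l,y)$.

\begin{lemma} \label{key}
Suppose that $\xi\in H^2_{S^1}(M)$ vanishes at $p$. Then $\xi$ vanishes on $U=\{H<0\}$, and $\xi|_N$ is a real multiple of $x-ku$.
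\end{lemma}

\begin{proof}
The critical points in $U$ other than $p$ have index $4$. So, up to equivariant homotopy, $U$ is obtained from $p$ by attaching $4$-dimensional discs with linear actions. As $H^2_{S^1}(D^4,\partial D^4)=0$, the restriction $H^2_{S^1}(U)\to H^2_{S^1}(p)$ is injective. Thus $\xi|_U=0$.

The exponential map sends a circle bundle $S\subset L_-$ of small radius into $U$. This map $S\to M$ is equivariantly homotopic to the projection $S\to N$, so $\xi|_N$ pulls back to zero on $S$. By the Gysin sequence, $\xi|_N$ is a multiple of the equivariant Euler class $x-ku$ of $L_-$.
\end{proof}

\begin{lemma} \label{normal}
The only fixed point with $H<0$ is $p$, the only one with $H>0$ is $q$, and
$$[\omega_N]=\frac{a}{k}\,x=\frac{b}{l}\,y.$$
\end{lemma}

\begin{proof}
By (\ref{omega}), Lemma \ref{key} applies to $\xi=\tilde\omega-au$. At a fixed point $z\in U$ it gives $H(z)=-a$, so $z=p$. On $N$ it shows that $[\omega_N]-au$ is a multiple of $x-ku$, and the coefficient of $u$ shows that the multiple is $a/k$. Reversing the action gives the other assertions.
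\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count}, it suffices to show that $b_2^+(N)\leq1$ for each $4$-dimensional fixed component $N$.

\emph{Case 1: $\lambda_N$ is $0$ or $2$.} Theorem \ref{betti} gives $b_2(N)\leq b_{2+2\lambda_N}(M)=1$.

Otherwise $\lambda_N=1$, and we use the notation above.

\emph{Case 2: $k>1$ or $l>1$.} Reversing the action if necessary, assume that $k>1$. Let $Q$ be the component of $M^{\mathbb{Z}_k}$ containing $N$. Since $k\nmid l$, we have $TQ|_N=TN\oplus L_-$. So $Q$ has dimension $6$, and $N$ is the maximum of $H|_Q$. By Lemma \ref{normal}, the fixed components of $Q$ are $p$ and $N$. Theorem \ref{betti} and Poincar\'e duality for $Q$ now give
$$b_2(N)=b_4(Q)=b_2(Q)=b_0(N)=1.$$

\emph{Case 3: $k=l=1$.} Reversing the action if necessary, assume that $a\leq b$. Let $W$ be the sum of the four weights at $p$. They are positive integers, so $W\geq4$. The class $\xi=c_1^{S^1}(M)-Wu$ vanishes at $p$, and
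$$\xi|_N=c_1(N)+(x-u)+(y+u)-Wu.$$
By Lemma \ref{key} this is a multiple of $x-u$, so it equals $W(x-u)$. Together with Lemma \ref{normal}, this gives
\begin{equation} \label{chern}
c_1(N)=(W-1)x-y=\Bigl(\frac{W-1}{a}-\frac1b\Bigr)[\omega_N].
\end{equation}
The coefficient on the right is at least $2/a>0$. Hence $\int_Nc_1(N)[\omega_N]>0$, and $b_2^+(N)\leq 1$ by Theorem \ref{taubes}.
\end{proof}

The next example illustrates Case 3, and shows that $b_2(N)$ can exceed $1$ there.

\begin{example}
Let $M=\{z_0z_5=z_1^2+\cdots+z_4^2\}\subset\mathbb{CP}^5$, and let $S^1$ act on $z_0$ with weight $-1$ and on $z_5$ with weight $1$. The fixed components are two points and the quadric surface $N=M\cap\{z_0=z_5=0\}$. All weights at the minimum equal $1$, so $W=4$, and both $x$ and $y$ are the hyperplane class. Equation (\ref{chern}) reads $c_1(N)=2x$, in agreement with the adjunction formula.
\end{example}

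\begin{proof}[Proof of Theorem \ref{ci}]
The action is Hamiltonian because $b_1(M)=0$. Since $b_2(M)=1$, the class $[\omega]$ is a non-zero multiple of the hyperplane class, so $\omega^4$ induces the complex orientation. Now apply Theorem \ref{main} and then Theorem \ref{lw}.
\end{proof}

\section{Results without Seiberg-Witten theory} \label{soft}

Theorem \ref{taubes} was used only in Case 3. When $b_3(M)=0$, as for complete intersections, the following proposition can take its place. We do not know how to avoid Theorem \ref{taubes} without this assumption.

The proof uses the localization formula of Atiyah, Bott, Berline and Vergne \cite{AB,BV}. For a class $\xi\in H^*_{S^1}(M)$ of degree less than $\dim M$, it states that $\sum_F\int_F\xi|_F/e_F=0$, where $e_F$ is the equivariant Euler class of the normal bundle of $F$.

\begin{proposition}
In the setting of Subsection \ref{interior}, suppose that $k=l=1$. Then $b_2^+(N)=1+b_3(M)$.
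\end{proposition}

\begin{proof}
Assume that $a\leq b$, and let $w_1\leq\cdots\leq w_4$ be the weights at $p$. By Lemma \ref{normal}, the class $\tilde\omega^2(\tilde\omega+bu)$ vanishes at every isolated fixed point except $p$. It has degree $6$, so localization gives
$$\frac{a^2(a+b)}{w_1w_2w_3w_4}-b\int_N[\omega_N]^2=0.$$
Since $[\omega_N]=ax$, this says that
$$w_1w_2w_3w_4\int_Nx^2=1+\frac ab.$$
The left side is a product of positive integers, and the right side lies in $(1,2]$. So $a=b$, and therefore $x=y$. Moreover the weights at $p$ are $1,1,1,d$ with $d\in\{1,2\}$, and $\int_Nx^2=2/d$.

By Lemma \ref{normal}, the gradient flow contracts $U$ equivariantly to $p$. Hence the proof of Lemma \ref{key} applies in all degrees: a class vanishing at $p$ restricts on $N$ to an element of the ideal generated by $x-u$. In particular, this ideal contains
$$c^{S^1}(M)|_N-c^{S^1}(M)|_p=c(N)(1+x-u)(1+x+u)-(1+u)^3(1+du).$$
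Substituting $u=x$ gives $c(N)(1+2x)=(1+x)^3(1+dx)$. So the Chern numbers $(c_1^2,c_2)$ of $N$ are $(8,4)$ if $d=1$, and $(9,3)$ if $d=2$. In both cases, Hirzebruch's signature theorem gives
$$12=\int_N(c_1^2+c_2)=3\bigl(\sigma(N)+\chi(N)\bigr)=6\bigl(1-b_1(N)+b_2^+(N)\bigr).$$
Finally, $b_1(N)=b_3(M)$ by Theorem \ref{betti}.
\end{proof}

\end{document}
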